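\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Rect}{\mathsf{Rect}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Critical heavy-tailed last passage percolation by greedy insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

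\begin{document}

\begin{abstract}
In planar last passage percolation with i.i.d.\ weights whose tail decays like $t^{-2}$, weights of all sizes contribute to the passage time $L_n$. Ganguly, Ginsburg and Nam proved that $L_n$ is at least of order $n(\log n)^{3/4}/\log\log n$ with high probability. Baslingker, Spivak and Vir\'ag recently showed that its mean has order $n(\log n)^{3/4}$. Both lower bounds come from multi-scale constructions with constraints on slopes.

We give a short proof of the lower bound that uses neither scales nor slopes. The weights are inspected one at a time, heaviest first, and a point is inserted into the path if doing so does not decrease a certain sum of powers of areas. Jensen's inequality and one Chernoff bound then give $L_n\ge cn(\log n)^{3/4}$ with probability at least $1-e^{-\sqrt n}$. The argument works in every dimension, and it also recovers the fact that a finite second moment does not force linear growth.
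\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

An optimal path in a random medium must balance the reward of visiting an exceptional site against the restrictions that the visit places on the rest of its journey. With light-tailed disorder no single site matters much, and with very heavy-tailed disorder a few sites decide everything. This article concerns the borderline between the two situations in the following model.

\begin{definition}[Last passage percolation]
Give the vertices $v\in\Z^2$ independent weights $X(v)$, each distributed as a non-negative random variable $X$. A \emph{directed path} is a lattice path with steps in $\{(1,0),(0,1)\}$. The \emph{last passage time} is
\[
    L_n\coloneqq\max_{\pi}\sum_{v\in\pi}X(v),
\]
where $\pi$ ranges over directed paths from $(0,0)$ to $(n,n)$.
\end{definition}

\subsection*{The critical tail exponent}
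Suppose that $\P(X>t)\sim Ct^{-\alpha}$. For $\alpha>2$ the passage time grows linearly in $n$, by work of Cox, Gandolfi, Griffin and Kesten \cite{CGGK93} and of Martin \cite{Mar02}. For $\alpha<2$, Hambly and Martin \cite{HM07} showed that it has order $n^{2/\alpha}$ and identified its scaling limit. The case $\alpha=2$ was taken up by Ganguly, Ginsburg and Nam, whose main result \cite[Theorem 1]{GGN24} states that for some $c>0$ and all large $n$,
\begin{equation}\label{eq:GGN}
    \P\left(L_n\ge c\,\frac{n(\log n)^{3/4}}{\log\log n}\right)\ge 1-e^{-(\log n)^{97}}.
\end{equation}
They refine a path along a sequence of well-separated weight scales. At each scale they pick vertices from thin cylinders, and they control the slopes of the resulting segments and the number of lattice points in the cylinders.

Baslingker, Spivak and Vir\'ag \cite{BSV26a} then determined the time constant up to a constant factor for every weight distribution, and proved that $\E[L_n]$ has order exactly $n(\log n)^{3/4}$ when $\alpha=2$. See \cite{BSV26b} for finite-size bounds for general weights. Their lower bound is also a multi-scale construction. In a Poissonian model they split the weights into dyadic levels, and at each level they solve a slope-constrained last passage problem in every rectangle left by the previous levels. They track the loss from level to level and then transfer the estimate to the lattice.

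Our purpose is to show that \eqref{eq:GGN} can be proved without such a decomposition.

\subsection{Main results}

\begin{maintheorem}[Lower bound at the critical exponent]\label{thm:main}
Suppose that $\liminf_{t\to\infty}t^2\,\P(X>t)>0$. Then there is $c>0$ such that for all large $n$,
\[
    \P\Bigl(L_n\ge c\,n(\log n)^{3/4}\Bigr)\ge 1-e^{-\sqrt n}.
\]
\end{maintheorem}

This contains \eqref{eq:GGN}, since $\log\log n\ge1$ and $\sqrt n\ge(\log n)^{97}$ for large $n$. The order $n(\log n)^{3/4}$ and its optimality are known from \cite{BSV26a}, so the contribution here is the proof. It uses no earlier result on last passage percolation or increasing subsequences. Its one probabilistic input beyond Markov's inequality is the strong Markov property of a Poisson process.

The path we construct depends only on the relative order of the weights and on some auxiliary randomness. It therefore serves for other tails as well.

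\begin{maintheorem}[Logarithmically perturbed tails]\label{thm:beta}
Let $\beta\ge0$ and suppose that $\liminf_{t\to\infty}t^2(\log t)^\beta\,\P(X>t)>0$. Then there is $c>0$ such that for all large $n$,
\[
    \P\Bigl(L_n\ge c\,n(\log n)^{3/4-\beta/2}\Bigr)\ge 1-e^{-\sqrt n}.
\]
In particular, $L_n/n\to\infty$ almost surely if $\beta<3/2$.
\end{maintheorem}

If $\P(X>t)\sim t^{-2}(\log t)^{-\beta}$ with $1<\beta<3/2$, then $\E[X^2]<\infty$. We thus recover \cite[Theorem 5]{GGN24}, which answered a question from \cite{Mar02}. Both theorems extend to higher dimensions (Theorem \ref{thm:d}). We do not treat the fluctuation estimates or the branching random walk results of \cite{GGN24}.

\subsection*{Sources of the method}
Two ideas come from \cite{GGN24}. One is to grow a chain by inserting lighter points near the diagonals of the rectangles spanned by heavier ones. The other is that such an insertion lowers the sum of the square roots of the areas only to second order in the distance from the diagonal \cite[Lemma 4.6]{GGN24}. As in \cite{BSV26a}, we work with a Poisson process in the continuum, where only the area of a rectangle matters and not its shape. The use of Poisson points and greedy rules to build increasing chains goes back to Hammersley \cite{Ham72}. Choosing a power of the sizes whose sum behaves well under splitting is the idea behind the Malthusian exponent in fragmentation theory \cite{Ber06}. What we add is the use of such a power as an acceptance rule, which turns the construction into a single birth process with a deterministic lower bound on its rates.

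\subsection*{Organization}
Section \ref{sec:ideas} is an informal overview. Section \ref{sec:prelim} contains a geometric lemma and a coupling, and Section \ref{sec:critical} proves Theorems \ref{thm:main} and \ref{thm:beta}. Section \ref{sec:higher} treats higher dimensions.

\section{Proof ideas}\label{sec:ideas}

Let points rain down on $[0,n]^2$ at unit rate per unit area, and give a point arriving at time $t$ the weight $t^{-1/2}$. This reproduces the tail exponent $2$, with the heaviest points arriving first. Each point is accepted or rejected as it arrives. After $k-1$ acceptances the chain spans $k$ rectangles $R_1,\dots,R_k$, and the next accepted point must fall in one of them. We therefore want their total area to stay large.

By the Cauchy--Schwarz inequality, the total area would be at least $n^2/k$ if $\sum_i|R_i|^{1/2}$ never decreased. But this sum decreases unless the new point lies exactly on a diagonal. The remedy is to lower the exponent slightly:
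\[
    \text{\emph{accept a point if inserting it does not decrease }}\sum_i|R_i|^{1/(2+\e)}.
\]
A split near the centre of a rectangle now gains a relative amount of order $\e$, while a displacement $u$ from the diagonal costs order $u^2$. So a fraction of order $\sqrt\e$ of every rectangle is acceptable. The price is that convexity now bounds the total area below only by $n^2/k^{1+\e}$. For $\e=1/\log n$ and $k\le n$, this price is a constant factor.

The $k$th acceptance thus occurs at rate at least of order $\sqrt\e\,n^2/k$, and so by a time of order $k^2/(\sqrt\e\,n^2)$. The $k$th accepted point then has weight at least of order
\[
    \e^{1/4}\,\frac nk=\frac{1}{(\log n)^{1/4}}\cdot\frac nk .
\]
Summing the harmonic series gives $n(\log n)^{3/4}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are natural, and $|A|$ is the Lebesgue measure of $A$. For $a,b\in\R^2$ we write $a\preceq b$ if $a_i\le b_i$ for both $i$, and $a\prec b$ if both inequalities are strict. For $a\prec b$, put $\Rect(a,b)\coloneqq[a_1,b_1]\times[a_2,b_2]$. The \emph{cell} of a vertex $v\in\Z^2$ is $v+[0,1)^2$.

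\subsection{Splitting a rectangle}
Fix $\e\in(0,1]$ and set $p\coloneqq2+\e$.

\begin{definition}[Safe points]\label{def:safe}
For $R=\Rect(a,b)$, let $\Safe(R)$ be the set of $z$ with $a\prec z\prec b$ and
\[
    |\Rect(a,z)|^{1/p}+|\Rect(z,b)|^{1/p}\ge|R|^{1/p}.
\]
\end{definition}

\begin{lemma}[Many points are safe]\label{lem:safe}
Every rectangle $R$ satisfies $|\Safe(R)|\ge\frac14\sqrt\e\,|R|$.
\end{lemma}

\begin{proof}
Translating and rescaling the two axes multiplies all areas by a common factor, so we may assume that $a=(0,0)$ and $b=(1,1)$. Consider the points
\[
    z=(m+u,\,m-u),\qquad \tfrac13\le m\le\tfrac23,\qquad u^2\le\e/27
\]
(see Figure \ref{fig:safe}). They lie in $(0,1)^2$ and fill a set of area $\frac43\sqrt{\e/27}\ge\frac14\sqrt\e$. We check that they are safe. Convexity in $\e$ gives $(2/3)^\e\le1-\e/3$, and $u^2\le m^2\e/3$ because $m\ge\frac13$. Hence
\[
    |\Rect(a,z)|=m^2-u^2\ge m^2(1-\e/3)\ge m^2(2/3)^\e\ge m^p.
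\]
Replacing $m$ by $1-m$ gives $|\Rect(z,b)|=(1-m)^2-u^2\ge(1-m)^p$. The $p$th roots of the two areas therefore sum to at least $m+(1-m)=1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.8]
    \fill[black!20] (0.423,0.243)--(0.757,0.577)--(0.577,0.757)--(0.243,0.423)--cycle;
    \draw (0,0) rectangle (1,1);
    \draw[dotted] (0,0)--(1,1);
    \draw[red,thick] (0,0) rectangle (0.52,0.42);
    \draw[red,thick] (0.52,0.42) rectangle (1,1);
    \fill (0.52,0.42) circle (0.013);
    \node[below right] at (0.54,0.40) {$z$};
    \node[below left] at (0,0) {$a$};
    \node[above right] at (1,1) {$b$};
\end{tikzpicture}
\caption{The shaded region has width of order $\sqrt\e$ and consists of safe points. Inserting $z$ replaces $\Rect(a,b)$ by the two red rectangles.}\label{fig:safe}
\end{figure}

\subsection{Weights from arrival times}
Let $\Pi$ be a Poisson process of intensity $1$ on $\R^2\times(0,\infty)$. We call $(z,t)\in\Pi$ an \emph{arrival} at location $z$ and time $t$. Let $\tau(v)$ be the time of the first arrival in the cell of $v$. The $\tau(v)$ are independent exponential variables of mean $1$, so the variables $U(v)\coloneqq1-e^{-\tau(v)}$ are independent and uniform on $(0,1)$. We realize the weights by the quantile transform
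\[
    X(v)\coloneqq\inf\{t\ge0:\P(X>t)\le U(v)\}.
\]
For $t\ge0$ we have $X(v)>t$ if and only if $U(v)<\P(X>t)$. So the $X(v)$ are i.i.d.\ copies of $X$, and since $U(v)\le\tau(v)$,
\begin{equation}\label{eq:coupling}
    \tau(v)<\P(X>t)\quad\Longrightarrow\quad X(v)>t.
\end{equation}

\section{The critical lower bound}\label{sec:critical}

The following proposition does not involve the law of $X$. Write $K\coloneqq\lfloor n^{3/4}\rfloor$.

\begin{proposition}[A path through early arrivals]\label{prop:path}
For all large $n$ there are distinct random vertices $v_1,\dots,v_K$, all lying on one directed path from $(0,0)$ to $(n,n)$, such that with probability at least $1-e^{-\sqrt n}$,
\begin{equation}\label{eq:early}
    \tau(v_k)\le\frac{48\,k^2\sqrt{\log n}}{n^2}\qquad\text{for all }\sqrt n\le k\le K.
\end{equation}
\end{proposition}

The index $k$ records the order in which the vertices are found, and not their order along the path. We first deduce the main theorem.

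\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\kappa,t_0>0$ such that $\P(X>t)>\kappa^2/t^2$ for $t\ge t_0$, and put
\[
    t_k\coloneqq\frac{\kappa n}{7k(\log n)^{1/4}}.
\]
For large $n$ we have $t_k\ge t_0$ for all $k\le K$, and so $\P(X>t_k)>49k^2\sqrt{\log n}/n^2$. On the event \eqref{eq:early}, the implication \eqref{eq:coupling} gives $X(v_k)>t_k$ for $\sqrt n\le k\le K$. As the weights are non-negative, it follows that on this event, for large $n$,
\[
    L_n\ge\frac{\kappa n}{7(\log n)^{1/4}}\sum_{\sqrt n\le k\le K}\frac1k\ge\frac{\kappa}{35}\,n(\log n)^{3/4}.\qedhere
\]
\end{proof}

\subsection{Greedy construction}\label{sec:greedy}
Use Definition \ref{def:safe} with $\e\coloneqq1/\log n$. Starting from $T_0\coloneqq0$, we select arrivals $(z_1,T_1),\dots,(z_K,T_K)$ so that the following hold at the start of step $k$.
\begin{enumerate}[label=(\roman*)]
    \item\label{i} The points $z_1,\dots,z_{k-1}$ lie in distinct cells of $(0,n)^2$ and are totally ordered by $\prec$.
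    \item\label{ii} The $k$ rectangles $R_1,\dots,R_k$ spanned by consecutive points of the chain formed by $z_1,\dots,z_{k-1}$, $(0,0)$ and $(n,n)$ satisfy
    \[
        \sum_{i=1}^k|R_i|^{1/p}\ge n^{2/p}.
    \]
\end{enumerate}
Both are trivial for $k=1$. At step $k$, let $A_k$ be the set $\bigcup_{i\le k}\Safe(R_i)$ with the cells containing $z_1,\dots,z_{k-1}$ removed, and
\[
    \text{\emph{let $(z_k,T_k)$ be the first arrival in $A_k$ after time $T_{k-1}$.}}
\]
Inserting $z_k$ preserves \ref{i}, because $z_k$ lies in a new cell and in the interior of some $R_i$. It preserves \ref{ii} by the definition of a safe point. The next lemma shows in particular that $|A_k|>0$, so the required arrival exists almost surely.

\begin{lemma}[There is always room]\label{lem:room}
For all large $n$ and all $k\le K$, properties \ref{i} and \ref{ii} imply that
\[
    |A_k|\ge\frac{n^2}{12k\sqrt{\log n}}.
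\]
\end{lemma}

\begin{proof}
By Jensen's inequality, \ref{ii}, and the bound $k^\e\le n^\e=e$,
\begin{equation}\label{eq:jensen}
    \sum_{i=1}^k|R_i|\ge k\left(\frac1k\sum_{i=1}^k|R_i|^{1/p}\right)^p\ge\frac{n^2}{k^{1+\e}}\ge\frac{n^2}{ek}.
\end{equation}
The $R_i$ have disjoint interiors, so Lemma \ref{lem:safe} gives
\[
    |A_k|\ge\frac{n^2}{4ek\sqrt{\log n}}-k.
\]
The claim follows because $4e<12$ and $k^2\le n^{3/2}=o(n^2/\sqrt{\log n})$.
\end{proof}

\subsection{The selected points arrive early}\label{sec:early}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Let $v_k$ be the vertex whose cell contains $z_k$, so that $\tau(v_k)\le T_k$. Rounding down preserves $\preceq$. By \ref{i}, the $v_k$ are therefore distinct and totally ordered by $\preceq$, and so they lie on one directed path from $(0,0)$ to $(n,n)$.

Let $\cF_t$ be generated by the arrivals in $[0,n]^2$ up to time $t$. Then $T_{k-1}$ is a stopping time and $A_k$ is determined by $\cF_{T_{k-1}}$. By the strong Markov property, given $\cF_{T_{k-1}}$ the waiting time $T_k-T_{k-1}$ is exponential with rate $|A_k|$. Hence the variables
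\[
    E_k\coloneqq|A_k|\,(T_k-T_{k-1}),\qquad 1\le k\le K,
\]
are independent exponentials of mean $1$. Lemma \ref{lem:room} gives
\[
    T_k=\sum_{i=1}^k\frac{E_i}{|A_i|}\le\frac{12k\sqrt{\log n}}{n^2}\,(E_1+\dots+E_k).
\]
Since $\E[e^{E_1/2}]=2$, Markov's inequality gives $\P(E_1+\dots+E_k>4k)\le(2e^{-2})^k$. As $2e^{-2}<e^{-1}$, the probability that \eqref{eq:early} fails is at most
\[
    \sum_{k\ge\sqrt n}(2e^{-2})^k\le e^{-\sqrt n}
\]
for large $n$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
For any $\gamma\in(0,1)$, the range $n^{1/2}\le k\le n^{3/4}$ may be replaced throughout by $n^\gamma\le k\le n^{(1+\gamma)/2}$. The failure probability in Theorem \ref{thm:main} then becomes $e^{-n^\gamma}$, with $c$ depending on $\gamma$.
\end{remark}

\subsection{Superlinear growth with a finite second moment}\label{sec:beta}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
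Choose $\kappa>0$ and $t_0>1$ such that $\P(X>t)>\kappa^2t^{-2}(\log t)^{-\beta}$ for $t\ge t_0$, and put
\[
    t_k\coloneqq\frac{\kappa n}{7k(\log n)^{1/4+\beta/2}}.
\]
For large $n$ and $k\le K$ we have $t_0\le t_k\le n$, so again $\P(X>t_k)>49k^2\sqrt{\log n}/n^2$. On the event \eqref{eq:early}, we obtain from \eqref{eq:coupling} that
\[
    L_n\ge\sum_{\sqrt n\le k\le K}t_k\ge\frac{\kappa}{35}\,n(\log n)^{3/4-\beta/2}.
\]
The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

Let $d\ge1$, and now let $L_n$ be the last passage time from $(0,\dots,0)$ to $(n,\dots,n)$ in $\Z^{d+1}$. The exponent below is the one found in \cite[Section 7]{GGN24}. For $\beta=0$ and tails asymptotic to $Ct^{-(d+1)}$, it is optimal by \cite{BSV26a}.

\begin{theorem}[Lower bound in dimension $d+1$]\label{thm:d}
Let $\beta\ge0$ and suppose that $\liminf_{t\to\infty}t^{d+1}(\log t)^\beta\,\P(X>t)>0$. Then there is $c>0$ such that for all large $n$,
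\[
    \P\Bigl(L_n\ge c\,n(\log n)^{\frac{d+2}{2(d+1)}-\frac{\beta}{d+1}}\Bigr)\ge1-e^{-\sqrt n}.
\]
\end{theorem}

\begin{proof}
Replace rectangles by boxes and cells by unit cubes, and define safe points using $p\coloneqq d+1+\e$. The analogue of Lemma \ref{lem:safe} is
\begin{equation}\label{eq:safe-d}
    |\Safe(R)|\ge c_d\,\e^{d/2}|R|
\end{equation}
for some $c_d>0$. To prove it, take $R=[0,1]^{d+1}$ and consider the points with coordinates $m+u_i$, where
\[
    \tfrac13\le m\le\tfrac23,\qquad\sum_iu_i=0,\qquad\sum_iu_i^2\le\e/36.
\]
They fill a cylinder of volume $c_d\e^{d/2}$ in the interior of $R$. We have $|u_i/m|\le\frac12$, and $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$. Therefore
\[
    \prod_i(m+u_i)\ge m^{d+1}\exp\Bigl(-m^{-2}\sum_iu_i^2\Bigr)\ge m^{d+1}e^{-\e/4}\ge m^p,
\]
where the last step uses $e^{-1/4}>\frac23\ge m$. In the same way $\prod_i(1-m-u_i)\ge(1-m)^p$. So these points are safe, and \eqref{eq:safe-d} follows.

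Run the construction of Section \ref{sec:greedy} with $\e=1/\log n$ and with $n^{(d+1)/p}$ on the right side of \ref{ii}. As in \eqref{eq:jensen}, the boxes at step $k$ have total volume at least $n^{d+1}/(ek^d)$. For large $n$ and $k\le K$ this gives
\[
    |A_k|\ge\frac{c_d\,n^{d+1}}{ek^d(\log n)^{d/2}}-k\ge\frac{c_d\,n^{d+1}}{3k^d(\log n)^{d/2}}.
\]
Put $B\coloneqq(12/c_d)^{1/(d+1)}$. The argument of Section \ref{sec:early} shows that with probability at least $1-e^{-\sqrt n}$,
\[
    \tau(v_k)\le(Bk/n)^{d+1}(\log n)^{d/2}\qquad\text{for all }\sqrt n\le k\le K.
\]
Finally, choose $\kappa>0$ such that $\P(X>t)>(\kappa/t)^{d+1}(\log t)^{-\beta}$ for all large $t$. On the above event, for large $n$, \eqref{eq:coupling} yields
\[
    X(v_k)>\frac{\kappa n}{Bk}\,(\log n)^{-\frac{d/2+\beta}{d+1}}\qquad\text{for all }\sqrt n\le k\le K.
\]
Summing over $k$ proves the theorem.
\end{proof}

\end{document}
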